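# Grids of Bisectors and the Average Cost of Active Ranking by Insertion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the algorithm of Jamieson and Nowak, which ranks $n$ points of $\mathbb R^d$ by their distance from a hidden point. It was stated to need $O(d\log n)$ comparisons on average for every configuration in general position. Bodini corrected the dependence on $d$ and asked whether a bound $C_d\log n$ survives. We show that it fails in every dimension. For $d\ge2$ some configurations force $\Omega(n^{1-1/d})$ comparisons on average, from every procedure that inserts the objects in random order. On the line, the worst configurations cost the algorithm $\Theta(\log^2 n)$ comparisons. In the plane we prove an upper bound with exponent $2/3$, which is the exact exponent when the objects may carry weights.

## 1 Introduction

Active ranking is a sorting problem with geometric side information. A *configuration* of $n$ objects $\theta_1,\dots,\theta_n\in\mathbb R^d$ is known, and a *reference point* $r$ is hidden. As in the unfolding model of Coombs [Coo50], the objects are ranked by their distance from $r$. A *query* names two objects and reveals which is closer. The algorithm of Jamieson and Nowak [JN11] finds the ranking as follows:

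- it takes the objects in uniformly random order,
- it compares each new object with all earlier ones, and
- it makes a query only if the outcome does not follow from the earlier answers and the geometry.

The cost is the number $M_n$ of queries. The ranking is assumed to be uniformly distributed over all rankings that the configuration admits. There are at most $n^{2d}$ of these, so $O(d\log n)$ bits describe the answer. (Throughout, $\log$ is the natural logarithm.)

In [JN11] the bound $\mathbb E(M_n)=O(d\log n)$ is stated for every configuration in general position. The analysis treats the ranking of a random subset of the objects as uniformly distributed. Under this assumption the $j$th object causes $O(d/j)$ queries on average, and the total is a harmonic sum. However, a ranking of a subset has probability proportional to its number of extensions, and these numbers differ.

Bodini [Bod26] recently determined the true asymptotic cost for *random* configurations. It is a multiple of $\log n$, and the factor is governed by the expected number of facets of a Poisson zero cell. This refutes the linear dependence on $d$. For an *arbitrary* configuration in general position, he leaves open whether
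$$\mathbb E(M_n)\le C_d\log n \tag{1.1}$$
holds with some constant $C_d$; see [Bod26, Section 10].

The purpose of this paper is to answer this question. The bound (1.1) is false for every $d\ge1$, and from $d=2$ on it fails by a power of $n$. The failure is not caused by a few expensive rankings: a constant fraction of all rankings are expensive.

Our counterexamples are described by affine functions and then converted into distances (Part I). They contain a grid of points, each surrounded by many bisectors (Part II). The consequences for the number of queries are drawn in Part III.

Grids with many incident lines go back to Erdős; we use a version with integer slopes in the manner of Elekes [Ele02]. The idea of perturbing incidences into cells with many sides is due to Edelsbrunner and Welzl [EW86]. Two further steps are needed here. The hyperplanes must be bisectors of only $n$ points, and the cells with many sides must contain a constant fraction of all rankings.

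## 2 Overview and Results

We summarize the three parts in turn. The dimension $d$ is fixed, and implied constants may depend on it. We write $[k]=\{1,\dots,k\}$ and $H_n=\sum_{j=1}^n 1/j$, and $|\cdot|$ is the Euclidean norm of a vector or the size of a set.

### Part I: Layered Systems

We define *insertion procedures*, a class that contains the algorithm of [JN11] as well as its variants with binary or weighted search. We then show that certain families of affine functions, divided into independent layers, can be imitated by distances (Theorem 4.1).

### Part II: Grids and Forced Queries

A first group of layers concentrates a constant fraction of all rankings near the points of a grid. The rankings near one grid point are told apart by only $d$ objects. After half of the insertions, these $d$ objects are all still missing with constant probability. A further layer then forces one query for each of many directions (Proposition 6.1).

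### Part III: The Cost of Insertion

Our main result is the following.

**Theorem.** *For every $d\ge2$ and all large $n$ there are configurations in general position in $\mathbb R^d$ on which every insertion procedure makes $\Omega(n^{1-1/d})$ queries on average.*

Theorem 10.1 gives the precise statement. For the algorithm of [JN11], the largest value of $\mathbb E(M_n)$ over configurations in general position is bounded as follows.

| setting | lower bound | upper bound |
|---|---|---|
| $d=1$ | $\Omega(\log^2 n)$ | $O(\log^2 n)$ |
| $d=2$ | $\Omega(n^{1/2})$ | $O(n^{2/3}\log^{7/3}n)$ |
| $d\ge3$ | $\Omega(n^{1-1/d})$ | $O(n\log n)$ |

If the objects may carry additive weights, the lower bound improves to $\Omega(n^{d/(d+1)})$. In the plane this matches the upper bound up to logarithmic factors (Corollary 10.3).

# Part I: Layered Systems

This part fixes the model and reduces the construction of configurations to the construction of affine functions.

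## 3 Model

A *score system* assigns distinct affine functions on $\mathbb R^d$ to the $n$ objects. A point is *admissible* if all scores at that point are distinct. Its *ranking* lists the objects by increasing score.

A configuration gives the score system $|\theta_x-r|^2-|r|^2=|\theta_x|^2-2\langle\theta_x,r\rangle$. Subtracting an arbitrary weight from each squared distance gives all score systems.

Two objects tie on a hyperplane or nowhere. For a set $S$ of objects, the tie hyperplanes of the pairs in $S$ cut $\mathbb R^d$ into open *cells*, one for each ranking of $S$. We denote the number of facets of a cell $C$ by $e(C)$. A cell is defined by the inequalities between consecutive objects, so $e(C)<|S|$. With $m=\binom n2$, the number of rankings of all objects is at most
$$\sum_{i\le d}\binom mi\le(m+1)^d\le n^{2d}. \tag{3.1}$$

A configuration is in *general position* if its coordinates are algebraically independent over $\mathbb Q$. Such configurations are dense. They admit exactly $\sum_{i=0}^d\left[{n\atop n-i}\right]=\Theta(n^{2d})$ rankings, where the brackets denote unsigned Stirling numbers of the first kind [GT77, Zas02]. Our lower bounds for configurations hold on open sets, so they apply under any other notion of genericity as well.

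The objects arrive in a uniformly random order, independent of the admissible reference point $r$. A pair is *ambiguous* if both of its outcomes occur among the admissible points that agree with all answers so far.

An *insertion procedure* works in rounds $j=2,\dots,n$. In round $j$ it may query only pairs among the first $j$ objects, and the round ends only when none of these pairs is ambiguous. There is no other restriction. The procedure may randomize, and it may know the score system and the entire arrival order. The algorithm of [JN11] is the following insertion procedure.

**Strategy "Scan".** *In round $j$, go through the first $j-1$ objects in their order of arrival. Query the pair formed by the current object and the $j$th object if and only if it is ambiguous.*

From now on $M_n$ denotes the number of queries of "Scan". All our lower bounds rest on the following observation.

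**Lemma 3.1.** *Let $r$ be the reference point and $r'$ another admissible point.*

(a) *If the rankings of the first $j$ objects at $r$ and $r'$ differ in exactly one pair, then every insertion procedure queries this pair.*

(b) *If $r$ and $r'$ disagree on a pair, but agree on all pairs that "Scan" examines before it, then "Scan" queries this pair.*

*Proof.* In (a), if the pair is not queried, then $r'$ agrees with all answers at the end of round $j$, so the pair is still ambiguous. In (b), $r'$ agrees with all answers at the moment when the pair is examined. ∎

## 4 Realizing Layers by Distances

In a *layered system* the objects are divided into layers $\ell=1,2,\dots$, and each object carries an affine function of $w\in\mathbb R^d$. A point $w$ is *tie-free* if no two objects of one layer have the same value at $w$. At such a point the objects are ordered first by layer and then by value.

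Let $W$ be a nonempty finite set of tie-free points. A score system *realizes* the layered system on $W$ if, for every $w\in W$, some admissible point $r(w)$ has the order at $w$ as its ranking.

**Theorem 4.1.** *Every layered system is realized on $W$ by some score system. Suppose moreover that in each layer*

(i) *there are at most two different gradients, or*

(ii) *every nonzero gradient has first coordinate $1$.*

*Then the system is realized on $W$ by all configurations in a nonempty open subset of $(\mathbb R^d)^n$.*

*Proof.* For the first claim, add $K\ell$ to the functions of layer $\ell$, with $K$ large.

For the second claim, we first move the gradients of each layer onto a sphere. In every layer of type (ii), replace each gradient $(1,a)$ by $(1,a)/(1+\lambda^2|a|^2)$ and keep the constant terms. For small $\lambda>0$ this changes none of the finitely many orders on $W$.

Now substitute $w=(v_1,\lambda v_2,\dots,\lambda v_d)$ in all layers. With respect to $v$, the modified gradients are
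$$\frac{(1,\lambda a)}{1+\lambda^2|a|^2}.$$
The squared norm of such a vector equals its first coordinate. Hence these gradients and the zero vector lie on the sphere with center $(\frac12,0,\dots,0)$ and radius $\frac12$. The gradients of a layer of type (i) lie on a sphere trivially.

The order within a layer is unchanged if we subtract a common linear function and divide by a positive constant. We may therefore assume that each object $x$ carries a function $\langle u_x,v\rangle+c_x$ with $|u_x|=1$. For $x$ in layer $\ell$ put
$$\theta_x=-(\ell+\varepsilon c_x)u_x,$$
and put $r(w)=\varepsilon v$. Then
$$|\theta_x-r(w)|^2=\ell^2+2\varepsilon\ell\bigl(\langle u_x,v\rangle+c_x\bigr)+O(\varepsilon^2).$$
For small $\varepsilon>0$ the distances are ordered as required, for all $w\in W$. These are finitely many strict inequalities, so they persist under small perturbations of the $\theta_x$. ∎

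If a layered system has fewer than $n$ objects, we *pad* it by adding objects in layers of their own.

# Part II: Grids and Forced Queries

In this part we build the layers of our counterexamples. Section 5 places many rankings near a grid. Section 6 surrounds the grid points with tie hyperplanes.

## 5 Many Rankings near a Grid

Let $k\ge1$ and $0<\delta\le1/(4k)$. For each $i\in[d]$, the $i$th *coordinate layer* consists of

- $k$ *markers*, with functions $w_i-\tau$ for $\tau\in[k]$, and
- $k+1$ *anchors*, with constant functions $0,\delta,\dots,k\delta$.

These layers are of type (i). For a grid point $t\in[k]^d$, the *markers of $t$* are the $d$ objects with functions $w_i-t_i$. The *targets* of $t$ are the points
$$w(t,s)=t+\delta\bigl(s_1-\tfrac12,\dots,s_d-\tfrac12\bigr),\qquad s\in[k]^d.$$

**Lemma 5.1.** *The $k^{2d}$ targets are tie-free for the coordinate layers and give pairwise different orders. On the cube $\max_i|w_i-t_i|<\frac12$, the order of these layers is constant once the markers of $t$ are removed.*

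*Proof.* On the cube, a marker of layer $i$ with $\tau\ne t_i$ has a value of constant sign and of absolute value greater than $\frac12>k\delta$. It therefore stays on one side of all anchors. Two markers of one layer never tie, and neither do two anchors. This proves the second claim.

At $w(t,s)$, the marker with $\tau=t_i$ is the only marker of layer $i$ between two anchors. It lies strictly between $(s_i-1)\delta$ and $s_i\delta$. Thus the order determines $t$ and $s$. ∎

## 6 Cells with Many Facets

Throughout this section $d\ge2$ and $n$ is large. By Bertrand's postulate we can fix a prime $k$ with
$$\frac n{4d+6}<k\le\frac n{2d+3}. \tag{6.1}$$

**Proposition 6.1.** *Let $N\le k$, and let $\Gamma\subseteq[N]^d$ be a nonempty set of pairwise non-parallel vectors with*
$$|\Gamma-\Gamma|\le k/2\qquad\text{and}\qquad|\Gamma|\,(dN+1)\le k. \tag{6.2}$$
*There are a layered system of $n$ objects and a finite set $W$ of tie-free points with the following properties.*

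(a) *One layer has the set of gradients $\Gamma\cup\{0\}$, and all other layers are of type (i).*

(b) *In every realization on $W$ there are at least $k^{2d}/2$ rankings on each of which every insertion procedure makes at least $2^{-d-4}|\Gamma|$ queries with probability at least $2^{-d-4}$.*

Before the proof we describe the system. Put
$$\eta=\frac1{12dN}\qquad\text{and}\qquad\delta=\frac{\eta}{2dNk}.$$
We take the $d$ coordinate layers with these $k$ and $\delta$, and add a *direction layer* with the functions
$$f_{\gamma,q}(w)=\langle\gamma,w\rangle-qk-\eta|\gamma|\quad(\gamma\in\Gamma,\ 0\le q\le dN),\qquad g_b(w)=b\quad(0\le b<k).$$
By (6.2), there are at most $2k+d(2k+1)\le(2d+3)k\le n$ objects. We pad the system to $n$ objects.

Let $t\in[k]^d$ and $\gamma\in\Gamma$. There is a unique way to write $\langle\gamma,t\rangle=qk+b$ with $0\le q\le dN$ and $0\le b<k$. We call $\{f_{\gamma,q},g_b\}$ the *$\gamma$-pair* of $t$. Its difference is
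$$f_{\gamma,q}(w)-g_b(w)=\langle\gamma,w-t\rangle-\eta|\gamma|. \tag{6.3}$$
So its tie hyperplane touches the sphere of radius $\eta$ around $t$.

We have to keep the other tie hyperplanes of the direction layer away from this sphere. Call $t$ *good* if the numbers $\langle\gamma,t\rangle$, $\gamma\in\Gamma$, are distinct modulo $k$.

**Lemma 6.2.** *At least half of the grid points are good.*

*Proof.* A nonzero $\nu\in\Gamma-\Gamma$ has coordinates of absolute value less than $k$, so it is nonzero modulo $k$. Since $k$ is prime, exactly $k^{d-1}$ grid points satisfy $\langle\nu,t\rangle\equiv0\pmod k$. Now use $|\Gamma-\Gamma|\le k/2$. ∎

The vectors of $\Gamma$ are pairwise non-parallel. Hence we can fix $\kappa\in(0,1)$ such that $(1+\kappa)\langle\gamma,\gamma'\rangle<|\gamma||\gamma'|$ for all distinct $\gamma,\gamma'\in\Gamma$. Define the *witness*
$$w_{t,\gamma}=t+(1+\kappa)\,\eta\,\frac{\gamma}{|\gamma|}.$$

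**Lemma 6.3.** *Let $t$ be good, $s\in[k]^d$ and $\gamma\in\Gamma$. Then $w(t,s)$ and $w_{t,\gamma}$ are tie-free. After the markers of $t$ are removed, the orders at these two points differ in exactly one pair, the $\gamma$-pair of $t$.*

*Proof.* We have $|w(t,s)-t|\le\sqrt d\,k\delta<\eta$ and $|w_{t,\gamma}-t|<2\eta$. So both points lie in the cube of Lemma 5.1. Every coordinate of $w_{t,\gamma}-t$ is at least $\eta/(dN)>k\delta$, so the witness is tie-free for the coordinate layers. By Lemma 5.1, only the direction layer remains to be examined.

Give $f_{\gamma',q}$ the integer *base value* $\langle\gamma',t\rangle-qk$, and give $g_b$ the base value $b$. On the ball $|w-t|\le2\eta$, each function differs from its base value by at most $3\eta\,dN=\frac14$. Objects with different base values are therefore strictly ordered, in the same way, on the whole ball. Because $t$ is good, two objects have the same base value only if they form the $\gamma'$-pair of $t$ for some $\gamma'\in\Gamma$.

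By (6.3), the difference of every such pair is negative at $w(t,s)$. At $w_{t,\gamma}$, the difference of the $\gamma'$-pair is
$$\frac{\eta}{|\gamma|}\bigl((1+\kappa)\langle\gamma,\gamma'\rangle-|\gamma||\gamma'|\bigr).$$
This is positive for $\gamma'=\gamma$ and negative otherwise. ∎

*Proof of Proposition 6.1.* Let $W$ consist of the targets and witnesses of all good grid points. Property (a) holds by construction. Fix a realization on $W$. By Lemmas 5.1 and 6.2, the targets in $W$ give at least $k^{2d}/2$ different rankings.

Let the reference point be $r(w(t,s))$ with $t$ good, and let $S$ be the set of the first $\lfloor n/2\rfloor$ objects. Let $X$ count the $\gamma\in\Gamma$ for which $S$ contains the $\gamma$-pair of $t$ and no marker of $t$. By Lemmas 6.3 and 3.1(a), every insertion procedure makes at least $X$ queries.

The condition on $\gamma$ prescribes, for $d+2$ distinct objects, whether they belong to $S$. Its probability tends to $2^{-d-2}$ as $n\to\infty$. Hence $\mathbb E(X)\ge2^{-d-3}|\Gamma|$ for large $n$. Since $X\le|\Gamma|$, we obtain
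$$\mathbb P\bigl(X\ge2^{-d-4}|\Gamma|\bigr)\ge 2^{-d-3}-2^{-d-4}=2^{-d-4}. \qquad∎$$

# Part III: The Cost of Insertion

We first bound the cost of "Scan" in terms of facets (Section 7). We then treat the line (Section 8) and the plane (Section 9). The polynomial lower bounds are stated and proved in Section 10.

## 7 Counting Queries by Facets

Let $S_j$ be the set of the first $j$ objects, and let $C_j$ be the cell of $S_j$ that contains the reference point. The next lemma is an instance of backwards analysis; see Seidel [Sei93].

**Lemma 7.1.** *For every score system and every reference point, the expected number of queries of "Scan" in round $j$ is at most $2H_j$, and*
$$\mathbb E(M_n)\le\sum_{j=2}^n\frac{4H_j}{j}\,\mathbb E\bigl(e(C_j)\bigr).$$

*Proof.* Condition on $S_j$ and on the $j$th object $z$. The other objects of $S_j$ are scanned in uniformly random order.

If an object between $y$ and $z$ in the ranking is scanned before $y$, then the outcome of $\{y,z\}$ follows by transitivity. So the $i$th nearest object on either side of $z$ is queried with probability at most $1/i$. Thus round $j$ has conditional expected cost at most $2H_j$.

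At the start of round $j$, the admissible points that agree with all answers are those of $C_{j-1}$. Hence the round costs nothing if $C_j=C_{j-1}$. For each facet of $C_j$, choose one pair in $S_j$ whose tie hyperplane supports it. The cell $C_j$ is the intersection of the open halfspaces of its facets. Therefore $C_j=C_{j-1}$ unless $z$ belongs to a chosen pair. Given $S_j$, the object $z$ is uniform in $S_j$, so this has probability at most $2e(C_j)/j$. ∎

In particular, $\mathbb E(M_n)=O(n\log n)$ in every dimension.

## 8 The Line

**Theorem 8.1.** *Let $d=1$. Every configuration satisfies $\mathbb E(M_n)\le8H_n^2$. For all large $n$ there is a nonempty open set of configurations with $\mathbb E(M_n)=\Omega(\log^2n)$.*

*Proof.* A cell on the line has at most two facets, so the upper bound follows from Lemma 7.1.

For the lower bound, put
$$p=\lfloor\sqrt n/2\rfloor,\qquad k=p^2,\qquad L=\lfloor\tfrac18\log_2n\rfloor,\qquad B=\lfloor n^{1/4}\rfloor.$$
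Take one coordinate layer with $\delta=1/(4k)$. For each $\ell\in[L]$ put $\delta_\ell=3^{\ell-L}/10$ and add a layer with the functions
$$f_{\ell,q,\alpha}(w)=w-qp+\delta_\ell\Bigl(1+\frac{\alpha}{2^\ell}\Bigr)\qquad(0\le q<p,\ \alpha\in[2^{\ell-1}]),$$
$$g_{\ell,b,\beta}(w)=b-\delta_\ell\,\frac{\beta}{B+1}\qquad(b\in[p],\ \beta\in[B]).$$
There are $2k+1+O(n^{3/4}\log n)\le n$ objects, and we pad the system to $n$ objects.

All layers are of type (i). Let $W$ consist of the targets and of one point from each open interval into which the tie points cut the line. Fix any configuration given by Theorem 4.1.

Every $t\in[k]$ is uniquely of the form $qp+b$ with $0\le q<p$ and $b\in[p]$. The objects $f_{\ell,q,\alpha}$ and $g_{\ell,b,\beta}$ tie at
$$t-\delta_\ell\Bigl(1+\frac\alpha{2^\ell}+\frac\beta{B+1}\Bigr)\in(t-3\delta_\ell,\ t-\delta_\ell). \tag{8.1}$$
These intervals are disjoint, lie in $(t-\frac3{10},t)$, and move to the left as $\ell$ grows. The marker of $t$ ties with the anchors in $[t,t+\frac14]$. In particular, the targets are tie-free.

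Now fix a target $w$ of $t=qp+b$ and take $r(w)$ as the reference point. Let $P_\ell=\{f_{\ell,q,\alpha}:\alpha\in[2^{\ell-1}]\}$. Let $U_\ell$ consist of $P_1\cup\dots\cup P_\ell$ and the marker of $t$, so that $|U_\ell|=2^\ell=2|P_\ell|$.

Fix $\ell\in[L]$ and $\beta\in[B]$, and write $y_i=g_{\ell,b,i}$. Consider the event that

- $y_\beta$ arrives first among $U_\ell\cup\{y_1,\dots,y_\beta\}$, and
- the first object $z$ to arrive from $U_\ell$ belongs to $P_\ell$.

Its probability is $\frac1{2(2^\ell+\beta)}$. We claim that on this event "Scan" queries $\{z,y_\beta\}$.

Let $w'\in W$ lie in the interval immediately to the left of the tie point of $z$ and $y_\beta$. By (8.1), every pair with a tie point between $w'$ and $w$ contains an object of $U_\ell$. If such a pair contains $z$, it is $\{z,y_i\}$ with $i\le\beta$. On our event none of these pairs is examined before $\{z,y_\beta\}$. The claim follows from Lemma 3.1(b), applied with $r'=r(w')$.

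Different $(\ell,\beta)$ give different queries. Hence the expected cost for the ranking of $w$ is at least
$$\frac12\sum_{\ell=1}^L\sum_{\beta=1}^B\frac1{2^\ell+\beta}\ \ge\ \frac L2\log\frac{B}{2^{L+1}}=\Omega(\log^2n).$$
By Lemma 5.1 there are $k^2\sim n^2/16$ such rankings, and by (3.1) there are at most $n^2$ rankings in total. ∎

## 9 The Plane

**Theorem 9.1.** *Fix $c>0$. Every score system in the plane with at least $cn^4$ rankings satisfies*
$$\mathbb E(M_n)=O\bigl(n^{2/3}\log^{7/3}n\bigr),$$
*where the constant depends only on $c$. In particular, this bound holds for all planar configurations in general position.*

We use two classical facts about an arrangement of at most $h$ lines, where $h\ge1$.

- The cells $D$ satisfy $\sum_D(e(D)+1)^2=O(h^2)$. This is a standard consequence of the zone theorem [CGL85, EOS86].
- Any $K$ distinct cells have $O(K^{2/3}h^{2/3}+K+h)$ edges in total [CEG+90].

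For a cell $C$ of a subarrangement, let $\mu(C)$ be the fraction of the cells of the full arrangement that lie in $C$. This is the probability that $C$ contains the reference point. The first step shows that this probability is well spread. It uses the $\varepsilon$-net argument of Haussler and Welzl [HW87].

**Lemma 9.2.** *Let $2\le j\le n$, and let $S$ be a uniformly random set of $j$ objects. With probability $1-O(n^{-4})$, the cells $C$ of $S$ satisfy*
$$\sum_C\mu(C)^2=O\bigl(j^{-2}\log^4n\bigr).$$

*Proof.* Draw $h=\lfloor j/2\rfloor$ independent uniformly random pairs of objects, and complete their union at random to a set of $j$ objects. By symmetry this set is uniform, so we may take it as $S$. Let $R$ be the set of tie lines of the drawn pairs, and put $\varepsilon=12(\log n)/h$.

Say that a pair *crosses* a segment if its score difference has strictly opposite signs at the two endpoints. The set of crossing pairs depends only on the faces of the full arrangement that contain the endpoints. So there are $O(n^8)$ such sets.

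A fixed set of more than $\varepsilon m$ pairs is missed by all $h$ draws with probability at most $\exp(-\varepsilon h)=n^{-12}$. Thus, with probability $1-O(n^{-4})$, every segment crossed by no drawn pair is crossed by at most $\varepsilon m$ pairs. Assume that this holds.

Take a large triangle whose interior meets every cell of the full arrangement. Its intersection with a cell $D$ of $R$ can be divided into at most $e(D)+1$ triangles. No drawn pair crosses a side of these triangles. Hence the interior of each is met by at most $3\varepsilon m$ tie lines, and by at most $(3\varepsilon m+1)^2$ cells of the full arrangement.

Since $\varepsilon m\ge1$ and there are at least $cn^4$ rankings, we get $\mu(D)=O(\varepsilon^2(e(D)+1))$. The first fact above gives
$$\sum_D\mu(D)^2=O(\varepsilon^4h^2)=O\bigl(j^{-2}\log^4n\bigr).$$
The cells of $S$ refine those of $R$, and refinement does not increase the sum of squares. ∎

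*Proof of Theorem 9.1.* Fix $j$, and condition on a set $S_j$ for which the bound of Lemma 9.2 holds. The other sets contribute $O(n^{-3})$ to $\mathbb E(e(C_j))$.

Let $1\le F\le j$, and let $K$ be the number of cells of $S_j$ with at least $F$ edges. There are at most $j^2$ lines, so the second fact gives
$$KF=O\bigl(K^{2/3}j^{4/3}+K+j^2\bigr).$$
For $F$ above an absolute constant, this yields $K=O(j^4/F^3+j^2/F)=O(j^4/F^3)$. For smaller $F$ the same bound holds because there are only $O(j^4)$ cells.

By the Cauchy–Schwarz inequality,
$$\mathbb P\bigl(e(C_j)\ge F\mid S_j\bigr)\le\Bigl(K\sum_C\mu(C)^2\Bigr)^{1/2}=O\Bigl(\frac{j\log^2n}{F^{3/2}}\Bigr).$$
We use the trivial bound $1$ for $F\le(j\log^2n)^{2/3}$ and sum over $F$. This gives
$$\mathbb E\bigl(e(C_j)\bigr)=O\bigl(j^{2/3}\log^{4/3}n\bigr).$$
Lemma 7.1 completes the proof. ∎

## 10 Main Results and Their Sharpness

It remains to choose the set $\Gamma$ of directions in Proposition 6.1. For distances, the choice is restricted by Theorem 4.1.

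**Theorem 10.1.** *For every $d\ge2$ there is $c_d>0$ such that, for all large $n$, the following holds on a nonempty open set of configurations in $\mathbb R^d$. For at least a fraction $c_d$ of all rankings, every insertion procedure makes at least $c_dn^{1-1/d}$ queries with probability at least $c_d$.*

*In particular, some configurations in general position satisfy*
$$\mathbb E(M_n)\ge c_d^3\,n^{1-1/d}.$$

*Proof.* With $k$ as in (6.1), put
$$N=\lfloor k^{1/d}/2\rfloor\qquad\text{and}\qquad\Gamma=\{1\}\times[N]^{d-1}.$$
These vectors are pairwise non-parallel. For large $n$,
$$|\Gamma-\Gamma|\le(2N)^{d-1}\le k^{1-1/d}\le k/2$$
and
$$|\Gamma|(dN+1)\le(d+1)N^d\le(d+1)2^{-d}k\le k.$$
So Proposition 6.1 applies. The direction layer is of type (ii), so Theorem 4.1 provides an open set of realizing configurations.

By (3.1) and (6.1), the $k^{2d}/2$ expensive rankings form a fraction of at least $\frac12(4d+6)^{-2d}$ of all rankings. Finally, $|\Gamma|=N^{d-1}=\Omega(n^{1-1/d})$. ∎

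Theorems 8.1 and 10.1 together show that (1.1) fails for every $d\ge1$.

For weighted objects the gradients are unrestricted, and more directions are available.

**Theorem 10.2.** *For every $d\ge2$ and all large $n$ there is a score system in $\mathbb R^d$ with at least $\frac12(4d+6)^{-2d}n^{2d}$ rankings on which every insertion procedure makes $\Omega(n^{d/(d+1)})$ queries on average.*

*Proof.* Put $N=\lfloor k^{1/(d+1)}/2\rfloor$, and let $\Gamma$ consist of the vectors in $[N]^d$ whose coordinates have greatest common divisor $1$. They are pairwise non-parallel, and
$$|\Gamma|\ge N^d\Bigl(1-\sum_{a\ge2}a^{-d}\Bigr)\ge N^d/3.$$
For large $n$ we have $|\Gamma-\Gamma|\le(2N)^d\le k/2$ and $|\Gamma|(dN+1)\le(d+1)N^{d+1}\le k$. Apply Proposition 6.1 and the first claim of Theorem 4.1, and count rankings as before. ∎

Combining this with Theorem 9.1 determines the exponent for weighted objects in the plane.

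**Corollary 10.3.** *Fix $0<c\le\frac12\cdot14^{-4}$. Over all planar score systems with at least $cn^4$ rankings, the supremum of $\mathbb E(M_n)$ lies between $\Omega(n^{2/3})$ and $O(n^{2/3}\log^{7/3}n)$.*

We have not determined the exact exponent for unweighted distances when $d\ge2$. In the plane it lies between $1/2$ and $2/3$. By Corollary 10.3, a smaller upper exponent would have to use a property of perpendicular bisectors that general tie lines lack. Our lower bounds concern insertion in random order, and we make no claim about algorithms that choose their queries in other ways.
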